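\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\title{The sample complexity of multivariate histograms\\ and piecewise polynomial densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-histogram is a probability density that is constant on each cell of an unknown partition of $[0,1]^d$ into $k$ axis-parallel boxes. We prove that, in every fixed dimension, $\Theta(k/\varepsilon^2)$ samples are necessary and sufficient to learn such a density to total variation error $\varepsilon$. This removes the factor $\log k$ from the best upper bound known for $d\geq2$. The result extends to densities that are polynomials of bounded degree on $k$ disjoint simplices of arbitrary shape and position, and the estimator is proper and robust.

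We also consider pieces that are allowed to overlap. For simplices in any fixed dimension $d\geq2$, the sample complexity then becomes $\Theta(k\log k/\varepsilon^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
\noindent We write $\log$ for the natural logarithm, $|A|$ for the Lebesgue measure of a set $A$, and $\#A$ for its cardinality. A density $g$ is identified with the measure $g(A)=\int_Ag$. The \emph{total variation distance} of two Borel probability measures is $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The \emph{sample complexity} $n(\cG,\varepsilon)$ of a class $\cG$ of densities is the least $n$ with the following property: some estimator, given $n$ independent samples from any $g\in\cG$, returns $\hat g$ such that $\TV(g,\hat g)\leq\varepsilon$ with probability at least $2/3$. We determine its order of magnitude for densities made of $k$ simple pieces whose locations are unknown.

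A \emph{$k$-histogram} is a density on $[0,1]^d$ that is constant on each cell of some partition of the cube into at most $k$ axis-parallel boxes. Even when the partition is known, $\Omega(k/\varepsilon^2)$ samples are needed, since the problem is then that of learning a distribution on $k$ points. For $d=1$ this lower bound is attained, also for piecewise polynomials of bounded degree; see \cite{CDSS,ADLS}. Histograms with data-dependent cells in higher dimensions were analyzed by Lugosi and Nobel~\cite{LN}. The minimum distance estimate~\cite{Yatracos,DL}, combined with a bound on the VC-dimension, gives the upper bound $O_d(k\log k/\varepsilon^2)$. Diakonikolas, Li and Schmidt~\cite{DLS} gave a nearly linear time algorithm whose sample size is optimal up to logarithmic factors. To our knowledge, it has remained open for every $d\geq2$ whether a factor growing with $k$ is necessary. We show that it is not, for a considerably larger class.

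All simplices in this paper are open and full-dimensional. Let $\cM_k^{d,s}$ be the class of densities on $\R^d$ of the form
\[
 g=\sum_jp_j\one_{S_j},
\]
where the sum has at most $k$ terms, $S_j$ is a simplex, and $p_j$ is a polynomial of degree at most $s$ that is nonnegative on $S_j$. Let $\cP_k^{d,s}$ be the subclass in which the simplices $S_j$ are pairwise disjoint. There is no restriction on the sizes or shapes of the simplices, and they need not meet face to face.

\begin{theorem}\label{thm:main}
For all integers $d\geq1$ and $s\geq0$ there is a constant $C$ with the following property. For all $k,n\geq1$ and every nonempty class $\cG\subseteq\cP_k^{d,s}$, there is an estimator $\hat g$ with values in $\cG$ such that, given $n$ independent samples from any Borel probability measure $\mu$ on $\R^d$, and for every $\delta\in(0,1)$,
\[
 \TV(\mu,\hat g)\leq3\inf_{g\in\cG}\TV(\mu,g)+C\sqrt{\frac kn}+\sqrt{\frac{2\log(1/\delta)}n}
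\]
with probability at least $1-\delta$.
\end{theorem}

Up to a null set, a box is a disjoint union of $d!$ simplices. Together with the lower bound above, Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:histograms}
Fix $d\geq1$ and $s\geq0$. For $k\geq2$ and all $\varepsilon$ below an absolute constant, both the class of $k$-histograms on $[0,1]^d$ and the class $\cP_k^{d,s}$ have sample complexity $\Theta(k/\varepsilon^2)$.
\end{corollary}

The same holds when the cells are disjoint convex polytopes with a bounded number of facets. Our second theorem shows that disjointness cannot be dropped.

\begin{theorem}\label{thm:overlap}
Fix $d\geq2$ and $s\geq0$. For all sufficiently large $k$ and all $0<\varepsilon\leq1/256$, we have $n(\cM_k^{d,s},\varepsilon)=\Theta(k\log k/\varepsilon^2)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on the fact that, up to approximation, there are only exponentially many ways to place $k$ disjoint pieces of substantial mass. In the plane, exponential bounds for non-crossing structures go back to Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS}. Rao, Eom and Kim~\cite{REK} proved such a bound for disjoint rectangles and used it to control all packings of rectangles at once; we use a count of packings for the same purpose. These planar counts hold for arbitrary point sets. No such statement can give Theorem~\ref{thm:main} for $d\geq3$, where the relevant VC-dimension is not $O(k)$ (see Section~\ref{sec:remark}). We use volume instead. Among many essentially different simplices of comparable volume, most pairs overlap very little, so a family that covers a region many times has an excess of intersecting pairs. The method of Kleitman and Winston~\cite{KW} converts this excess into the required count.

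\section{Preliminaries}
\subsection{Empirical measures}
\noindent Let $P_n$ be the empirical measure of $n$ independent samples from a probability measure $P$. We use the following standard facts; see \cite[Chapters 2--4]{DL}.

\begin{theorem}\label{thm:standard}
Let $\cA$ be a countable class of measurable sets.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\cA$ has VC-dimension at most $v$, where $v\geq1$, then $\E\sup_{A\in\cA}|P_n(A)-P(A)|\leq C_0\sqrt{v/n}$ for an absolute constant $C_0$.
\item For any numbers $c_A\in[0,1]$, put $Z=\sup_{A\in\cA}|P_n(A)-c_A|$. For $x>0$, each of the events $Z\geq\E Z+x$ and $Z\leq\E Z-x$ has probability at most $e^{-2nx^2}$.
\item If $F$ is a vector space of real functions of dimension $v$, then the sets $\{\varphi>0\}$, $\varphi\in F$, form a class of VC-dimension at most $v$. By taking complements, so do the sets $\{\varphi\geq0\}$.
\end{enumerate}
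\end{theorem}

We need a version of (a) for classes that live in a set of small measure.

\begin{lemma}\label{lem:local}
Let $u\geq1$, and let $\cA$ be a countable class of VC-dimension at most $u$ whose members are subsets of a set $W$ with $P(W)\leq\rho$. With probability at least $1-3e^{-u}$,
\[
 \sup_{A\in\cA}n\,|P_n(A)-P(A)|\leq C_1\bigl(\sqrt{n\rho u}+u\bigr),
\]
where $C_1$ is an absolute constant.
\end{lemma}
\begin{proof}
We may assume $P(W)>0$. Put $N=nP_n(W)$. By Bernstein's inequality,
\[
 |N-nP(W)|\leq\sqrt{2n\rho u}+u
\]
with probability at least $1-2e^{-u}$, and in that case $N\leq2n\rho+2u$. Given $N$, the samples in $W$ are independent with law $P(\cdot\mid W)$. By Theorem~\ref{thm:standard}(a) and (b), with probability at least $1-e^{-u}$ we have
\[
 |nP_n(A)-N\,P(A\mid W)|\leq(C_0+1)\sqrt{Nu}\qquad\text{for all }A\in\cA.
\]
Since $P(A)=P(W)P(A\mid W)$, the triangle inequality finishes the proof.
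\end{proof}

\subsection{Counting independent sets}
\noindent The next lemma is a form of the Kleitman--Winston argument~\cite{KW}. The \emph{closed neighborhood} of a vertex consists of the vertex and its neighbors. The point of the hypothesis is that the exponent is larger than $1$; this makes the bound independent of the number of vertices.

\begin{lemma}\label{lem:independent}
For every integer $a\geq1$ there is a constant $K_a$ with the following property. Let $N\geq1$, and let $G$ be a graph in which every finite induced subgraph on $t\geq N$ vertices has a closed neighborhood of size at least $(t/N)^{1+1/a}$. Then, for every integer $m$ with $1\leq m\leq N$, the graph $G$ has at most $(K_aN/m)^{(2a+1)m}$ independent sets of size at most $m$.
\end{lemma}
\begin{proof}
Put
\[
 \sigma=\frac mN,\qquad\lambda=\frac{\sigma^{2a+1}}{2\,(2a)!},\qquad\Delta_t=\max\{1,t/N\}^{1+1/a},\qquad\psi_t=\sigma\Delta_t^{-2a/(2a+1)}.
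\]
The sequence $\psi_t$ is nonincreasing and lies in $(0,1]$. Hence
\begin{equation}\label{eq:step}
 e^{\Delta_t\psi_t}(1-e^{-\psi_t})\geq\frac{(\Delta_t\psi_t)^{2a}}{(2a)!}\cdot\frac{\psi_t}2=\lambda.
\end{equation}
For a finite vertex set $V$, let $Z(V)$ be the sum of $\lambda^{\#I}$ over all independent sets $I\subseteq V$. We show by induction on $t=\#V$ that $Z(V)\leq e^{\psi_1+\dots+\psi_t}$. This is clear for $t=0$. For $t\geq1$, choose $x\in V$ whose closed neighborhood $\Gamma$ in $V$ has at least $\Delta_t$ vertices. By induction and \eqref{eq:step},
\[
 Z(V)=Z(V\setminus\{x\})+\lambda Z(V\setminus\Gamma)\leq e^{\psi_1+\dots+\psi_t}\bigl(e^{-\psi_t}+\lambda e^{-\Delta_t\psi_t}\bigr)\leq e^{\psi_1+\dots+\psi_t}.
\]
Moreover,
\[
 \sum_{t\geq1}\psi_t\leq\sigma\int_0^\infty\max\{1,x/N\}^{-\frac{2a+2}{2a+1}}\,dx=(2a+2)m.
\]
Thus every finite $V$ contains at most $\lambda^{-m}e^{(2a+2)m}$ independent sets of size at most $m$. This bound has the stated form, and it does not depend on $V$.
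\end{proof}

\subsection{Brackets for simplices}
\noindent A \emph{bracket} is a pair $T=(T^-,T^+)$ of simplices with $T^-\subseteq T^+$. It \emph{encloses} a simplex $R$ if $T^-\subseteq R\subseteq T^+$.

\begin{lemma}\label{lem:brackets}
For every $D\geq2$ there is an integer $a\geq1$ such that, for every $\theta\in(0,1]$, there is a family $\cN_\theta$ of brackets in $\R^D$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $T\in\cN_\theta$ satisfies $|T^+\setminus T^-|\leq\frac\theta2|T^-|$.
\item Every simplex is enclosed by a member of $\cN_\theta$.
\item For every simplex $R$ and every $u\geq1$, at most $(2u/\theta)^a$ members $T\in\cN_\theta$ satisfy
\[
 |T^-\cap R|\geq\frac1u\max\{|T^-|,|R|\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Constants in this proof depend only on $D$. Put $\eta=c\theta$ for a small constant $c>0$. For a simplex $S$ with barycentric coordinate functions $\xi_0,\dots,\xi_D$, let
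\[
 S^-=\{\xi_i>\eta\text{ for all }i\},\qquad S^+=\{\xi_i>-\eta\text{ for all }i\}.
\]
These are homothets of $S$ with ratios $1-(D+1)\eta$ and $1+(D+1)\eta$, so $|S^+|\leq(1+\theta/2)|S^-|$ if $c$ is small enough. Call two simplices $S_1,S_2$ \emph{close} if $S_1^-\subseteq S_2\subseteq S_1^+$ and $S_2^-\subseteq S_1\subseteq S_2^+$. Take a maximal family $\mathcal S$ of simplices in which no two distinct members are close, and let $\cN_\theta=\{(S^-,S^+):S\in\mathcal S\}$. Then (i) holds, and (ii) follows from maximality.

Closeness and ratios of volumes are affinely invariant, so in (iii) we may assume that $R$ is the standard simplex. Suppose that the bracket of $S\in\mathcal S$ satisfies the inequality in (iii). Then $|S\cap R|\geq|R|/u$ and $|S|\leq2u|R|$. The volume of a convex body is at most its inradius times its surface area, and the surface area of $S\cap R$ is at most that of $R$. Hence $S\cap R$ contains a ball of radius $r=c'/u$, where $c'>0$ is a constant. This has two consequences. First, the barycentric coordinates of $S$ are $(1/r)$-Lipschitz. Second, a vertex of $S$ at distance $y$ from the center of the ball spans with the ball a subset of $\overline S$ of volume $\Omega(r^{D-1}y)$. Therefore all vertices of $S$ have norm $O(u^D)$.

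Let $S_1,S_2$ be two such simplices, with vertices $v_i$ and $w_i$, and suppose that $\|v_i-w_i\|\leq\eta r$ for all $i$. A point $x=\sum_i\xi_iv_i$ of $S_1$ is within distance $\eta r$ of $\sum_i\xi_iw_i$. So its barycentric coordinates with respect to $S_2$ differ from the $\xi_i$ by at most $\eta$. This gives $S_1^-\subseteq S_2$ and $S_1\subseteq S_2^+$, and by symmetry $S_1$ and $S_2$ are close. Thus the vertex tuples of the simplices counted in (iii) are $\eta r$-separated points of a ball of radius $O(u^D)$ in $\R^{D(D+1)}$. There are $O\bigl((u^{D+1}/\theta)^{D(D+1)}\bigr)$ of them. Since $2u/\theta\geq2$, this is at most $(2u/\theta)^a$ for a suitable $a$.
\end{proof}

\section{Disjoint pieces}\label{sec:disjoint}
\noindent We deduce Theorem~\ref{thm:main} from the following uniform law of large numbers, which will be applied to the region under the graph of a density.

\begin{theorem}\label{thm:uniform}
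Let $D\geq2$, let $H\subseteq\R^D$ be a Borel set with $|H|=1$, and let $P$ be the uniform distribution on $H$. Let $\cB$ be a countable class of Borel sets of VC-dimension at most $v$. Let $\cA$ be a countable class of sets of the form $\bigcup_i(R_i\cap B_i)$, where $B_i\in\cB$ and the $R_i$ are at most $k$ pairwise disjoint simplices, each of volume at most $1/k$. Then
\[
 \E\sup_{A\in\cA}|P_n(A)-P(A)|\leq C\sqrt{\frac kn},
\]
where $C$ depends only on $D$ and $v$.
\end{theorem}

The proof has three steps. We count the approximations of the simplices $R_i$ at each precision. We then show that simplices of very small mass cannot capture many samples. Finally, we pass from coarse approximations to fine ones by chaining.

Until the end of that proof, $D$, $H$, $P$ and $k$ are fixed, and $n\geq k$; the case $n<k$ is trivial. Note that $P(A)\leq|A|$ for every Borel set $A$. A simplex is \emph{small} if its volume is at most $1/k$.

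\subsection{The number of packings}
\noindent For an integer $\ell\geq0$, let
\[
 \cC_\ell=\Bigl\{T\in\cN_{2^{-\ell}}:\ |T^-|\leq\frac1k,\ \ P(T^-)\geq\frac{2^{-\ell}}{2k}\Bigr\}.
\]
By Lemma~\ref{lem:brackets}(i) and (ii), every small simplex $R$ with $P(R)\geq2^{-\ell}/k$ is enclosed by a member of $\cC_\ell$, and
\begin{equation}\label{eq:width}
 P(T^+\setminus T^-)\leq\frac{2^{-\ell}}{2k}\qquad\text{for all }T\in\cC_\ell.
\end{equation}
A \emph{packing} in $\cC_\ell$ is a subfamily whose inner simplices $T^-$ are pairwise disjoint.

\begin{lemma}\label{lem:packings}
There is an integer $b\geq1$, depending only on $D$, such that for all $\ell\geq0$ and $1\leq m\leq k$, the family $\cC_\ell$ has at most $(2^{\ell+1}k/m)^{bm}$ packings with at most $m$ members.
\end{lemma}
\begin{proof}
Put $\theta=2^{-\ell}$. Join two members of $\cC_\ell$ when their inner simplices intersect, so that the packings are the independent sets. Let $V\subseteq\cC_\ell$ have $t$ members, and let $\Delta$ be the largest size of a closed neighborhood in $V$.

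Fix $u\geq1$ and $T_1\in V$. By Lemma~\ref{lem:brackets}(iii), at most $(2u/\theta)^a$ brackets $T_2\in V$ have $|T_1^-\cap T_2^-|\geq1/(uk)$, and each of these intersections has volume at most $1/k$. The Cauchy--Schwarz inequality now gives
\[
 \Bigl(\frac{t\theta}{2k}\Bigr)^2\leq\Bigl(\int\sum_{T\in V}\one_{T^-}\,dP\Bigr)^2\leq\sum_{T_1,T_2\in V}|T_1^-\cap T_2^-|\leq\frac tk\Bigl(\Bigl(\frac{2u}\theta\Bigr)^a+\frac\Delta u\Bigr).
\]
Let $N=8k\theta^{-2}(2/\theta)^a$. If $t\geq N$, take $u=(t/N)^{1/a}$. Then $(2u/\theta)^a=t\theta^2/(8k)$, and it follows that
\[
 \Delta\geq u\,\frac{t\theta^2}{8k}\geq\Bigl(\frac tN\Bigr)^{1+1/a}.
\]
So Lemma~\ref{lem:independent} applies. Since $N=2^{(a+2)\ell+a+3}k$ and $m\leq k$, its bound is at most $(2^{\ell+1}k/m)^{bm}$ for a suitable $b$.
\end{proof}

\subsection{Samples in light simplices}
\noindent Put $L=\lceil2\log_2(3n/k)\rceil$, so that $L\geq4$. A small simplex $R$ is \emph{light} if $P(R)\leq2^{-L}/k$. Almost surely, no hyperplane contains more than $D$ of the $n$ samples, and every sample lies in the support of $P$. We assume both properties from now on. By the second, every simplex that contains a sample has positive mass.

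\begin{lemma}\label{lem:light}
There is a constant $C_2$, depending only on $D$, such that the following holds with probability at least $3/4$. For every $M$, the union of any $M$ pairwise disjoint light simplices contains at most $C_2(k+M)$ samples.
\end{lemma}
\begin{proof}
Put $q=6b+2$, and call a light simplex \emph{rich} if it contains at least $q$ samples. A rich simplex $R$ has a \emph{level} $\ell\geq L$, defined by $2^{-\ell}/k\leq P(R)<2^{1-\ell}/k$. It is enclosed by some $T\in\cC_\ell$. By \eqref{eq:width} and the choice of $L$,
\begin{equation}\label{eq:outer}
 nP(T^+)\leq\frac{3n}k\,2^{-\ell}\leq2^{-\ell/2}.
\end{equation}

Fix $\ell\geq L$ and let $m=\lceil2^{-\ell}k\rceil$. Suppose that there are $m$ pairwise disjoint rich simplices of level $\ell$. Their brackets $T_1,\dots,T_m$ form a packing in $\cC_\ell$ and satisfy \eqref{eq:outer}. Moreover, there are $m$ disjoint sets of $q$ samples such that the $i$-th set lies in $T_i^+$. For a fixed packing satisfying \eqref{eq:outer}, a union bound over the indices of these samples shows that this has probability at most
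\[
 \prod_{i=1}^m\bigl(nP(T_i^+)\bigr)^q\leq2^{-\ell qm/2}.
\]
By Lemma~\ref{lem:packings}, there are at most $2^{(2\ell+1)bm}\leq2^{3\ell bm}$ packings to consider. So the event has probability at most $2^{-\ell m}\leq2^{-\ell}$. Summing over $\ell\geq4$, we see that with probability at least $3/4$ it occurs for no $\ell$. In that case every family of pairwise disjoint rich simplices has at most $\sum_{\ell\geq4}2^{-\ell}k\leq k$ members.

Now let $R$ be a light simplex with vertices $v_0,\dots,v_D$ that contains $N_R$ samples. Each point of $R$ lies on exactly one hyperplane through $v_2,\dots,v_D$ and a point of the edge $v_0v_1$. Order the samples in $R$ by the position of this point on the edge. At most $D$ samples have the same position. We can therefore form $\lfloor N_R/(q+D)\rfloor$ consecutive groups, each of between $q$ and $q+D$ samples, without splitting any position. Cutting $R$ by such hyperplanes between the groups gives that many pairwise disjoint rich simplices inside $R$.

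Applying this to $M$ pairwise disjoint light simplices gives $\sum_R\lfloor N_R/(q+D)\rfloor\leq k$. Hence $\sum_RN_R\leq(q+D)(k+M)$.
\end{proof}

\subsection{Chaining and the estimator}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Implicit constants depend only on $D$ and $v$. Consider a set $A=\bigcup_i(R_i\cap B_i)$ in $\cA$, and put $U=\bigcup_iR_i$. For $0\leq\ell\leq L$, choose a bracket in $\cC_\ell$ enclosing $R_i$ for each $i$ with $P(R_i)\geq2^{-\ell}/k$. These brackets form a packing $\cT_\ell$ with at most $k$ members. Let $U_\ell\subseteq U$ be the union of their inner simplices, and put $\cT_{-1}=U_{-1}=\varnothing$. Whether or not $R_i$ received a bracket, \eqref{eq:width} gives
\begin{equation}\label{eq:approx}
 P(R_i\setminus U_\ell)\leq\frac{2^{-\ell}}k,\qquad\text{and hence}\qquad P(U\setminus U_\ell)\leq2^{-\ell}.
\end{equation}
We use the identity
\begin{equation}\label{eq:chain}
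 \one_A=\sum_{\ell=0}^L\bigl(\one_{A\cap(U_\ell\setminus U_{\ell-1})}-\one_{A\cap(U_{\ell-1}\setminus U_\ell)}\bigr)+\one_{A\setminus U_L}.
\end{equation}

First consider the sum. Fix $\ell$ and a pair $(\cT_{\ell-1},\cT_\ell)$ that arises from some member of $\cA$. This pair determines $W=U_\ell\setminus U_{\ell-1}$, and $P(W)\leq2^{1-\ell}$. For every $A$ that gives rise to the pair,
\[
 A\cap W=W\cap\bigcup_{T\in\cT_\ell}(T^-\cap B_T)\qquad\text{for some sets }B_T\in\cB.
\]
Sets of this form have VC-dimension at most $kv$, since a shattered set has at most $v$ points in each $T^-$ and none elsewhere. The same statements hold for $W=U_{\ell-1}\setminus U_\ell$, with $\cT_{\ell-1}$ in place of $\cT_\ell$.

By Lemma~\ref{lem:packings} with $m=k$, there are at most $2^{2(\ell+1)bk}$ pairs. Put $u_\ell=C_3(\ell+1)k$, where the constant $C_3\geq v$ is so large that
\[
 6\cdot2^{2(\ell+1)bk}e^{-u_\ell}\leq2^{-\ell-3}\qquad\text{for all }\ell\geq0\text{ and }k\geq1.
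\]
Apply Lemma~\ref{lem:local} with $u=u_\ell$ to both classes, for every pair and every $\ell$. With probability at least $3/4$, for all $A\in\cA$ simultaneously, the sum in \eqref{eq:chain} contributes at most
\[
 2C_1\sum_{\ell=0}^L\Bigl(\sqrt{n2^{1-\ell}u_\ell}+u_\ell\Bigr)=O\bigl(\sqrt{nk}+kL^2\bigr)=O\bigl(\sqrt{nk}\bigr)
\]
to $n|P_n(A)-P(A)|$. The last equality holds because $L^2=O(\sqrt{n/k})$.

Next consider $A\setminus U_L\subseteq U\setminus U_L$. By \eqref{eq:approx}, $nP(U\setminus U_L)\leq n2^{-L}\leq k$. Each set $R_i\setminus U_L$ is either a simplex or a simplex with a smaller simplex removed. In the second case, cut it along the facet hyperplanes of the smaller simplex and triangulate the resulting polytopes. So, outside $O(k)$ hyperplanes, $U\setminus U_L$ is a union of $O(k)$ pairwise disjoint simplices, and these are light by \eqref{eq:approx}. Each hyperplane contains at most $D$ samples. On the event of Lemma~\ref{lem:light}, we therefore have $nP_n(U\setminus U_L)=O(k)$ for all $A\in\cA$.

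We have shown that $Z=\sup_{A\in\cA}|P_n(A)-P(A)|$ is at most $C_4\sqrt{k/n}$ with probability at least $1/2$, for a constant $C_4$. By Theorem~\ref{thm:standard}(b), the event $Z\leq\E Z-n^{-1/2}$ has probability at most $e^{-2}<1/2$. Hence $\E Z\leq C_4\sqrt{k/n}+n^{-1/2}$.
\end{proof}

The estimator is a variant of the minimum distance estimate~\cite{Yatracos,DL} in which each candidate is judged only on the sets that compare it with other candidates. Its analysis involves only the comparisons with one fixed density. This observation appears in the work of Baraud and Birg\'e~\cite{BB} and Baraud~\cite{Baraud}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\geq k$. Implicit constants depend only on $d$ and $s$. Since $L^1(\R^d)$ is separable, $\cG$ has a countable subclass $\cG_0$ that is dense in total variation. For $h\in\cG_0$, let $\cY(h)$ consist of the sets $\{g>h\}$ and $\{g\geq h\}$ with $g\in\cG_0$.

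We first show that the empirical measure $h_n$ of $n$ independent samples from $h$ satisfies
\begin{equation}\label{eq:fixed}
 \E\sup_{A\in\cY(h)}|h_n(A)-h(A)|=O\bigl(\sqrt{k/n}\bigr).
\end{equation}
We treat the sets $\{g>h\}$; the argument for $\{g\geq h\}$ is the same. Let $D=d+1$ and
\[
 H=\{(x,y)\in\R^d\times\R:0<y<h(x)\}.
\]
Then $|H|=1$, and a uniform point of $H$ projects to a sample from $h$.

Let $g=\sum_jp_j\one_{S_j}\in\cG_0$, where no $p_j$ is zero, and put $M_j=\sup_{S_j}p_j$. All norms on the polynomials of degree at most $s$ on the standard simplex are equivalent. By affine invariance, $M_j|S_j|\leq\Lambda\int_{S_j}p_j$ for a constant $\Lambda=\Lambda(d,s)$. So the prisms $S_j\times(0,M_j)$ are pairwise disjoint and have total volume at most $\Lambda$. For $(x,y)\in H$, we have $g(x)>h(x)$ if and only if
\[
 (x,y)\in\bigcup_j\Bigl(\bigl(S_j\times(0,M_j)\bigr)\cap B_j\Bigr),\qquad\text{where }B_j=\{p_j>h\}\times\R.
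\]
As $g$ ranges over $\cG_0$, the sets $B_j$ form a countable class. By Theorem~\ref{thm:standard}(c), its VC-dimension is at most $\binom{d+s}d+1$.

Triangulate each prism into $d+1$ simplices. Then cut each resulting simplex $R$ into $\lceil k|R|\rceil$ simplices of equal volume by subdividing an edge. This gives at most $(d+1+\Lambda)k$ simplices of volume at most $1/k$, which we divide into $O(1)$ groups of at most $k$. The rest of the prisms lies in $O(k)$ hyperplanes. Almost surely, for every $g$, these contain only $O(k)$ of the sample points in $H$. Applying Theorem~\ref{thm:uniform} to each group proves \eqref{eq:fixed}.

Now let $\mu_n$ be the empirical measure of the samples from $\mu$, and put
\[
 \Phi(h)=\sup_{A\in\cY(h)}|\mu_n(A)-h(A)|\qquad(h\in\cG_0).
\]
Let $\hat g$ be the first member of $\cG_0$, in a fixed enumeration, with $\Phi(\hat g)\leq\inf\Phi+1/n$. For the analysis, fix $h\in\cG_0$ with $\TV(\mu,h)\leq\inf_{g\in\cG}\TV(\mu,g)+1/n$. The set $A=\{\hat g>h\}$ belongs to $\cY(h)$, and its complement belongs to $\cY(\hat g)$. Thus
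\[
 \TV(h,\hat g)=\hat g(A)-h(A)\leq\Phi(\hat g)+\Phi(h)\leq2\Phi(h)+1/n.
\]
Couple each sample from $\mu$ with a sample from $h$ so that the two differ with probability $\TV(\mu,h)$. Then \eqref{eq:fixed} gives $\E\Phi(h)\leq\TV(\mu,h)+O(\sqrt{k/n})$. By Theorem~\ref{thm:standard}(b), $\Phi(h)\leq\E\Phi(h)+\sqrt{\log(1/\delta)/(2n)}$ with probability at least $1-\delta$. On this event,
\[
 \TV(\mu,\hat g)\leq\TV(\mu,h)+2\Phi(h)+\frac1n\leq3\TV(\mu,h)+O\Bigl(\sqrt{\frac kn}\Bigr)+\sqrt{\frac{2\log(1/\delta)}n},
\]
and the theorem follows from the choice of $h$.
\end{proof}

\section{Overlapping pieces}\label{sec:overlap}
\noindent For mixtures, general methods such as sample compression~\cite{ABHLMP} lose logarithmic factors. We show that such a loss is unavoidable for $\cM_k^{d,s}$. The construction adds thin random strips to the uniform density, and uses the familiar estimate for the overlap of two strips, as in C\'ordoba~\cite{Cordoba}.

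\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
The upper bound is standard. Two densities $g,h\in\cM_k^{d,s}$ involve at most $2k(d+1)$ halfspaces, whose traces on $N$ given points can be chosen in $(N+1)^{O(k)}$ ways. Once these traces are fixed, the restriction of $g-h$ to the points lies in a fixed vector space of dimension $O(k)$. By Theorem~\ref{thm:standard}(c) and Sauer's lemma, the sets $\{g>h\}$ have $(N+1)^{O(k)}$ traces in all. Their VC-dimension is therefore $O(k\log k)$, and the minimum distance estimate~\cite{DL} needs $O(k\log k/\varepsilon^2)$ samples.

For the lower bound, let $m$ be a large integer and put $w=1/(8m)$. A \emph{random strip} is the set
\[
 S=\{x\in(0,1)^d:\ x_2-\alpha x_1-\beta\in[0,w)+\mathbb Z\},
\]
where $(\alpha,\beta)$ is uniform in $[0,1]^2$. It has volume $w$. For each fixed $\alpha$, it contains any given point of the cube with probability $w$. A \emph{configuration} consists of $m$ strips $S_1,\dots,S_m$. For $\eta=256\varepsilon\leq1$, we associate with it the functions
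\[
 \varphi=\sum_{j=1}^m\one_{S_j},\qquad g=\bigl(1-\tfrac\eta8\bigr)\one_{(0,1)^d}+\eta\varphi.
\]
Since $\int\varphi=1/8$, the function $g$ is a density. Each strip is a union of at most three convex polytopes with at most $2d+2$ facets. So we can take $m=\Omega_d(k)$ such that every $g$ agrees almost everywhere with a member of $\cM_k^{d,0}$.

Choose $S_1,\dots,S_m$ and one more strip $S$ independently at random, with slopes $\alpha_1,\dots,\alpha_m$ and $\alpha$. Put $Y_j=|S\cap S_j|/w$ and $Y=\sum_jY_j$. Given $S$ and $\alpha_j$, the mean of $Y_j$ is $w$. The sections of $S$ and $S_j$ at $x_1$ can meet only if $(\alpha-\alpha_j)x_1+\beta-\beta_j$ is within $w$ of an integer, and at most two integers can occur. Hence
\[
 Y_j\leq\min\Bigl\{1,\frac{4w}{|\alpha-\alpha_j|}\Bigr\}\leq\frac{2\sqrt w}{|\alpha-\alpha_j|^{1/2}},\qquad\text{and so}\qquad\E(Y_j^2\mid S)\leq6w^{3/2}.
\]
Given $S$, the $Y_j$ are independent, so $Y$ has mean $1/8$ and variance at most $\frac34\sqrt w$. Chebyshev's inequality gives $\Pr(Y\geq1/2)\leq6\sqrt w$. Also, $\E\int\varphi^2\leq1/8+1/64<1/4$. Call a configuration \emph{good} if
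\[
 \int\varphi^2\leq1\qquad\text{and}\qquad\Pr(Y\geq1/2\mid S_1,\dots,S_m)\leq24\sqrt w.
\]
By Markov's inequality, a random configuration is good with probability at least $1/2$.

Fix a good configuration, and draw a second one at random, with functions $\varphi'$ and $g'$. The probability that at least $m/2$ of the new strips have $Y\geq1/2$ is at most $2^m(24\sqrt w)^{m/2}$, which is at most $m^{-m/8}$ for large $m$. Otherwise, at least $m/2$ of the new strips have half of their volume in $\{\varphi=0\}$, and then
\[
 \TV(g,g')=\frac\eta2\int|\varphi-\varphi'|\geq\frac\eta2\int_{\{\varphi=0\}}\varphi'\geq\frac\eta2\cdot\frac m2\cdot\frac w2=4\varepsilon.
\]
We can therefore choose greedily $J\geq\frac12m^{m/8}$ good configurations whose densities are at pairwise distance at least $4\varepsilon$.

The Kullback--Leibler divergence of each of these densities from the uniform density is at most $\int_{(0,1)^d}(g-1)^2\leq\eta^2$. By Fano's inequality (see \cite{Yu}), any rule that tries to identify the density from $n$ samples errs, for one of the $J$ densities, with probability at least $1-(n\eta^2+\log2)/\log J$. An estimate with error at most $\varepsilon$ identifies the density. Success with probability $2/3$ thus requires $n\eta^2\geq\frac23\log J-\log2$, that is, $n=\Omega_d(k\log k/\varepsilon^2)$.
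\end{proof}

\section{Remark}\label{sec:remark}
\noindent For $d\geq3$, the sets $\{g>h\}$ with $g,h\in\cP_k^{d,0}$ do not have VC-dimension $O(k)$. To see this, we use the density Hales--Jewett theorem~\cite{FK}, as Alon~\cite{Alon} did for $\varepsilon$-nets. For every $t\geq2$, that theorem gives $N$ such that every subset of $\{1,\dots,t\}^N$ of density at least $1/t$ contains a combinatorial line. By removing lines one at a time, we can split any subset into at most $k=2t^{N-1}$ pairwise disjoint lines and single points.

The convex hulls of these parts are pairwise disjoint and contain no other grid points, because a non-integral point in the hull of a combinatorial line determines the line. A generic linear projection to $\R^d$ preserves both properties. We can then enclose the parts in thin disjoint simplices that avoid the other points. The union of these simplices is $\{g>h\}$ when $g$ is uniform on it and $h$ is supported far away. So a set of $t^N=tk/2$ points is shattered, and $t$ is arbitrary. The bound \eqref{eq:fixed} escapes this example because the samples are drawn from the same density $h$ that appears in the comparisons.

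Our result concerns sample size in fixed dimension. The estimator is not computationally efficient, and our constant grows rapidly with $d$. Two questions therefore remain.

\begin{question}
For fixed $d\geq2$, can $k$-histograms be learned from $O(k/\varepsilon^2)$ samples in nearly linear time? Is their sample complexity at most $d^{O(1)}k/\varepsilon^2$ for all $d$ and $k$?
\end{question}

\end{document}
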